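\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EV}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\boldsymbol{1}}

\title{Markov tail fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Around an extreme value, a regularly varying Markov chain typically looks like a multiplicative random walk, and the effect of the extreme dies out exponentially. We show that isotropic nearest-neighbour Markov fields on $\ZZ^d$ cannot behave like this when $d\ge2$. Suppose that the spectral tail field is positive and that its logarithmic increments satisfy a spatial version of the finite variance condition. Then the tail field decays at most polynomially if $d=2$. If $d\ge3$, it does not decay at all, and the underlying field is not ergodic. This holds for every tail index and requires no density, convexity or asymptotic form of the interaction. It also covers extremal graphical models, among which the H\"usler--Reiss models attain the rates. As an application, an ergodic isotropic Markov field in dimension $d\ge3$ with bounded ratios between neighbours has finite moments of all orders, in contrast with the power laws generated by Markov chains.
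\end{abstract}

\section{Introduction}\label{S:intro}

Let $\{X_x:x\in\ZZ^d\}$ be a random field with values in a measurable space, and let $R_x=\rho(X_x)>0$ be the size of $X_x$, for instance $\max(\|X_x\|,1)$. We call the field an \emph{isotropic Markov field} if
\begin{equation}\label{E:model}
\mbox{\begin{minipage}{0.87\textwidth}
\begin{itemize}
\item[(i)] its law is invariant under the translations, rotations and reflections of $\ZZ^d$;
\item[(ii)] given its values on a coordinate or diagonal hyperplane, its values on the two sides of that hyperplane are independent.
\end{itemize}
\end{minipage}}
\end{equation}
If $\{R_x\}$ is regularly varying with index $\alpha$, then the ratios $R_x/R_0$, given that $R_0$ exceeds a high threshold, converge in law to the \emph{spectral tail field} $\{\Theta_x\}$ \cite{BS09,WS20,BP21}. We ask how far the influence of an extreme reaches, that is, how small $\Theta_x$ can be for distant $x$.

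For $d=1$, \eqref{E:model} describes a stationary reversible Markov chain. Smith \cite{Smith92} and Perfekt \cite{Perfekt94} found that, under a condition on the transition kernel, a Markov chain leaves an extreme state along a multiplicative random walk, the tail chain. Janssen and Segers \cite{JS14} treated vector-valued chains and showed that the approach to the extreme is described by a second, adjoint tail chain. The logarithm of a positive, non-constant random walk of this kind drifts to $-\infty$ at least linearly. Extremes therefore come in short clusters, which is what makes Markov chains useful as models for threshold exceedances.

The random walk structure extends to Markov fields on trees \cite{Segers20} and on block graphs \cite{AS23}. In a parallel development, Engelke and Hitz \cite{EH20} imposed the Markov property on the limit itself; see also \cite{EIS22}. Their extremal graphical models, in the H\"usler--Reiss case, underlie recent sparse models for spatial extremes \cite{BBEH25}.

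The random walk representation depends on the fact that single vertices separate the graph, and Asenova and Segers \cite[Section~5]{AS23} ask what replaces it on other graphs. On a lattice, $\log\Theta$ is a random surface, whose law cannot be expected to be explicit outside the Gaussian case. The classical fluctuation bounds for random surfaces \cite{BLL75,MP22} need convexity or other structure in the interaction. They also concern surfaces that have not been conditioned on an extreme.

Our contribution is to show that the dimension restricts the tail field, whatever the interaction. We consider \emph{tempered} tail fields (Definition~\ref{D:tempered}). These are the analogues of positive tail chains whose logarithmic steps have finite variance. A tail field is tempered, for example, as soon as its value at one neighbour of the origin is bounded away from zero. If $U_L$ is uniform on $\{-L,\dots,L\}^d$, Theorem~\ref{T:main} gives
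\begin{equation}\label{E:rates}
 \log\Theta_{U_L}=
 \begin{cases} O_{\Pr}(\log L)&\text{if } d=2,\\ O_{\Pr}(1)&\text{if } d\ge3,\end{cases}
\end{equation}
whereas the order is $L$ for $d=1$. Both rates are attained. In the plane, tail dependence therefore decays at most like a power of the distance. In dimension three and higher, clusters of extremes are infinite and the field cannot be ergodic (Theorem~\ref{T:chi}). There is also a consequence for marginal distributions. Bounded multiplicative steps produce power-law tails in one dimension \cite{Kesten73,Goldie91}. They cannot do so in an ergodic isotropic Markov field with $d\ge3$, or in a planar one with rapidly decaying correlations (Theorem~\ref{T:moments}).

As in \cite{JS14}, we compare forward and backward transitions. The restrictions of the field to parallel hyperplanes form a reversible Markov chain. Conditioning on an extreme at the origin leaves the forward transitions unchanged. It changes the backward ones by a likelihood ratio whose logarithm is at most of the order of $\alpha$ times the fall of $\log R$. Conversely, forward and backward martingales bound the fall by a constant times this logarithm. By themselves, these two bounds are informative only for small $\alpha$. The main step, Proposition~\ref{P:key}, is that the constant can be made arbitrarily small. A steady fall in one direction requires fluctuations that are coherent along entire lines, and reversibility in a diagonal direction rules such fluctuations out.

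The forward--backward decomposition is due to Lyons and Zheng \cite{LZ88}; see \cite{NPSS06} for its vector-valued use. The combination of axis and diagonal reflections is suggested by the sliding-scale infrared bound of Aizenman and Duminil-Copin \cite{ADC21}, which builds on reflection positivity \cite{FILS78}. We also borrow the resolvent approximation of Kipnis and Varadhan \cite{KV86} and martingale inequalities of Pinelis \cite{Pinelis94}.

Section~\ref{S:tail} sets out the conditions. Section~\ref{S:mart} treats a single direction, and Section~\ref{S:cubes} combines several. The rates \eqref{E:rates} are proved in Section~\ref{S:main} and their consequences in Section~\ref{S:cons}. The examples in Section~\ref{S:ex} show that the rates are sharp and that both parts of \eqref{E:model} are needed.

We write $\|\cdot\|$ for the Euclidean norm, $|x|$ for the maximum norm of $x\in\ZZ^d$, $e_1,\dots,e_d$ for the unit vectors and $(t)_+=\max(t,0)$. A sum $\sum_e$ runs over $e\in\{\pm e_1,\dots,\pm e_d\}$, and $\EV[Z;H]=\EV[Z\1_H]$. The positive constants $c$ and $C$ may change from line to line. Finally,
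\[
 t_2(L)=\log L,\qquad t_d(L)=1\quad\text{for } d\ge3 .
\]

\section{Tail fields}\label{S:tail}

Let $d\ge2$, let $S$ be a measurable space and let $\rho:S\to(0,\infty)$ be measurable. We take $\{X_x\}$ to be the coordinate process on $S^{\ZZ^d}$ and put $R_x=\rho(X_x)$. The law of the field is a measure $\nu$ on $S^{\ZZ^d}$. In order to include extremal graphical models, we allow $\nu$ to be infinite. Write
\[
 \Fb(u)=\nu(R_0>u),\qquad \Pr_u=\nu(\,\cdot\mid R_0>u),\qquad \chi_u(x)=\Pr_u(R_x>u),
\]
and let $\EV_u$ denote expectation under $\Pr_u$.

\begin{cond}\label{C:iso}
The measure $\nu$ is invariant under all automorphisms of the nearest-neighbour graph on $\ZZ^d$, and $0<\Fb(u)<\infty$ for all $u>0$.
\end{cond}

Let $\Ro$ consist of the $d^2$ vectors $e_i$ and $e_i\pm e_k$, $i<k$. Given $r\in\Ro$, call $r\cdot x$ the \emph{level} of $x$. Let $\F_n^-$, $\G_n$ and $\F_n^+$ be the $\sigma$-fields generated by the $X_x$ at levels $\le n$, $=n$ and $\ge n$, respectively. Since $R_x>0$, the measure $\nu$ is $\sigma$-finite on each of them, so conditional expectations of bounded variables are well defined.

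\begin{cond}\label{C:markov}
For all $r\in\Ro$ and $n\in\ZZ$, the $\sigma$-fields $\F_n^-$ and $\F_n^+$ are conditionally independent given $\G_n$. That is, $\nu(Z\mid\F_n^\mp)=\nu(Z\mid\G_n)$ for bounded $\F_n^\pm$-measurable $Z$.
\end{cond}

Each of these hyperplanes separates the nearest-neighbour graph, so Condition~\ref{C:markov} is part of the global Markov property of graphical models. For nearest-neighbour Gibbs measures, that property holds under Dobrushin's uniqueness condition \cite{Follmer80} and for the maximal and minimal states of attractive systems \cite{Goldstein80}. It does not follow from the local Markov property in general \cite{Kessler85}. For a homogeneous measure on $(0,\infty)^{\ZZ^d}$, Condition~\ref{C:markov} expresses extremal conditional independence in the sense of \cite{EH20,EIS22}.

\begin{cond}\label{C:RV}
The function $\Fb$ is regularly varying with index $-\alpha<0$. Under $\Pr_u$, the finite-dimensional distributions of $\{R_x/R_0\}$ converge as $u\to\infty$ to those of a $[0,\infty)$-valued field $\Theta$.
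\end{cond}

Since $\Pr_u(\,\cdot\mid R_0>yu)=\Pr_{yu}$ for $y\ge1$, the field $\{R_x/u\}$ then converges to $Y\Theta$, where $Y$ is independent of $\Theta$ and $\Pr(Y>y)=y^{-\alpha}$ for $y\ge1$. In particular, the tail dependence coefficient $\chi(x)=\lim_{u\to\infty}\chi_u(x)$ exists. From $\Pr_u(R_x>yu)\le\Fb(yu)/\Fb(u)$ we get
\begin{equation}\label{E:upper}
 \Pr(\Theta_x>y)\le y^{-\alpha},\qquad y>0 .
\end{equation}
The proofs use less than regular variation, and this will matter in Theorem~\ref{T:moments}.

\begin{cond}\label{C:weak}
There are $\alpha>0$ and a sequence of thresholds $u\to\infty$ along which
\[
 \limsup\Fb(ue^{-k})/\Fb(u)\le e^{\alpha k},\qquad k=1,2,\dots,
\]
and along which the finite-dimensional distributions of $\{\min(R_x/u,1)\}$ under $\Pr_u$ converge to those of a field $\Xi$.
\end{cond}

Condition~\ref{C:RV} implies Condition~\ref{C:weak} along every sequence, with $\Xi_x=\min(Y\Theta_x,1)$.

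\begin{defn}\label{D:tempered}
A configuration $w\in[0,\infty)^{\ZZ^d}$ is \emph{tempered} if all $w_x$ are positive and
\[
 \lim_{M\to\infty}\limsup_{L\to\infty}N_M(L)=0,\qquad
 N_M(L)=L^{-d}\sum_{|x|\le L}\sum_e\bigl(|\log w_{x+e}-\log w_x|-M\bigr)_+^2 .
\]
The set of tempered configurations is denoted by $\TT$.
\end{defn}

The definition asks that the squared logarithmic increments be uniformly integrable over large boxes. It allows exponential decay at any rate. By the law of large numbers, a positive multiplicative random walk is tempered if and only if its logarithmic steps have finite variance. Note that if $\Theta$ is tempered, so is $\min(Y\Theta,1)$. The following sufficient condition involves only the law of two neighbours.

\begin{lem}\label{L:ratio}
Assume Condition~\ref{C:iso}, and suppose that for some $M<\infty$,
\begin{equation}\label{E:ratio}
 \lim_{u\to\infty}\Pr_u(R_{e_1}<e^{-M}R_0)=0 .
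\end{equation}
Then $\Xi\in\TT$ a.s.\ under Condition~\ref{C:weak}, and $\Theta\in\TT$ a.s.\ under Condition~\ref{C:RV}.
\end{lem}

\begin{proof}
We may take $M>0$. For neighbours $x,y$ and $v=ue^{-k}$,
\[
 \Pr_u(R_x>v,\ R_y<e^{-M}R_x)\le\frac{\Fb(v)}{\Fb(u)}\,\Pr_v(R_{e_1}<e^{-M}R_0)\to0 .
\]
By the portmanteau theorem, $\Pr(\Xi_x>e^{-k},\ \Xi_y<e^{-M}\Xi_x)=0$ for all $k$. Since $\Xi_0=1$, the field $\Xi$ is positive and its logarithmic increments are bounded by $M$. The same argument applies to $Y\Theta$.
\end{proof}

\section{Forward and backward martingales}\label{S:mart}

Conditions~\ref{C:iso} and~\ref{C:markov} are in force in this section and the next. The threshold $u$ is arbitrary, and no constant depends on it.

Fix $r\in\Ro$. Let $\theta_n$ be the reflection in the hyperplane of level $n$, acting on sites and on configurations. It preserves $\nu$ and fixes every $\G_n$-measurable function. Hence, for bounded $Z$,
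\begin{equation}\label{E:reflect}
 \nu(Z\circ\theta_n\mid\G_n)=\nu(Z\mid\G_n).
\end{equation}
For $n\ge0$ the event $\{R_0>u\}$ belongs to $\F_n^-$, so that for bounded $\F_n^+$-measurable $Z$,
\begin{equation}\label{E:forward}
 \EV_u[Z\mid\F_n^-]=\nu(Z\mid\G_n).
\end{equation}
To describe the backward direction, put
\[
 h_n=\nu(R_0>u\mid\G_n)=\nu(R_0>u\mid\F_n^+),\qquad \Lambda_n=\Lambda_n^r=-\log h_n\ge0,\qquad n\ge0 .
\]
Let $\widehat\Pr_n$ be the probability measure with density $h_n/\Fb(u)$ with respect to $\nu$. It agrees with $\Pr_u$ on $\F_n^+$; in particular, $\Lambda_n$ is finite $\Pr_u$-a.s. For $k\le n$ the density is $\F_k^+$-measurable. Hence, for bounded $\F_k^-$-measurable $Z$,
\begin{equation}\label{E:backward}
 \widehat\EV_n[Z\mid\F_k^+]=\nu(Z\mid\G_k).
\end{equation}

\begin{lem}\label{L:cost}
Let $0\le m<n$, $s\ge0$ and $v>0$. Then
\begin{enumerate}[(i)]
\item $\Pr_u(H,\ \Lambda_n-\Lambda_m\le s)\le e^s\,\widehat\Pr_n(H)$ for $H\in\F_m^+$;
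\item $\Pr_u(\Lambda_m-\Lambda_n>s)\le e^{-s}$;
\item $\Pr_u(\Lambda_n>s,\ R_x>v)\le e^{-s}\,\Fb(v)/\Fb(u)$ if $r\cdot x\ge n$.
\end{enumerate}
\end{lem}

\begin{proof}
The events in (i) and (ii) belong to $\F_m^+$, on which $\Pr_u$ has density $h_m/\Fb(u)$. On these events $h_m\le e^sh_n$ and $h_m\le e^{-s}h_n$, respectively. The event in (iii) belongs to $\F_n^+$, and $h_n\le e^{-s}$ on it.
\end{proof}

We need two inequalities for finitely many martingale differences $\xi_k$ with values in a Euclidean space. If $\|\xi_k\|\le b_k$, then by \cite[Theorem~3.5]{Pinelis94},
\begin{equation}\label{E:azuma}
 \Pr\Bigl(\bigl\|\textstyle\sum_k\xi_k\bigr\|>t\Bigr)\le2\exp\Bigl(-\frac{t^2}{2\sum_kb_k^2}\Bigr).
\end{equation}
If $\|\xi_k\|\le2b$ and $V$ is the sum of the conditional expectations of the $\|\xi_k\|^2$ given the past, then for $\lambda,s>0$,
\begin{equation}\label{E:bennett}
 \Pr\Bigl(\lambda\bigl\|\textstyle\sum_k\xi_k\bigr\|>\tfrac12\lambda^2e^{2\lambda b}V+s\Bigr)\le2e^{-s}.
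\end{equation}
This follows by the method of \cite{Pinelis94}. The Hessian of $y\mapsto\cosh\|y\|$ has norm $\cosh\|y\|$. By Taylor's formula, a centred $\xi$ with $\|\xi\|\le2b$ therefore satisfies
\[
 \EV\cosh\|y+\lambda\xi\|\le\cosh\|y\|\,\bigl(1+\tfrac12\lambda^2e^{2\lambda b}\EV\|\xi\|^2\bigr).
\]
So $\cosh(\lambda\|\sum_k\xi_k\|)\exp(-\frac12\lambda^2e^{2\lambda b}V)$ has mean at most one, and Markov's inequality gives \eqref{E:bennett}.

We work on one scale at a time. Fix an integer $a\ge1$. For $j\ge1$, define a region and the cost of reversing direction in it by
\[
 W_j=\{x\in\ZZ^d:2^{j-1}<r\cdot x<2^{j+a}\text{ for all }r\in\Ro\},\qquad
 \En_j=\sum_{r\in\Ro}\bigl(\Lambda^r_{2^{j+a}}-\Lambda^r_{2^{j-1}}\bigr)_+ .
\]

\begin{lem}\label{L:LZ}
Fix $r\in\Ro$. Let $n$ range over a set of integers in $(2^{j-1},2^{j+a})$, and let $\zeta_n^+$ be measurable functions of the field at levels $n$ and $n+1$, with values in a common Euclidean space. Put
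\[
 \zeta_n^-=\zeta_n^+\circ\theta_n,\qquad Z=\sum_n(\zeta_n^+-\zeta_n^-).
\]
In (i) and (ii), suppose that $\|\zeta_n^+\|\le b$, and put $\mu_n=\nu(\zeta_n^+\mid\G_n)$ and $V=\sum_n\nu(\|\zeta_n^+-\mu_n\|^2\mid\G_n)$. Let $\lambda,p,q,s>0$.
\begin{enumerate}[(i)]
\item $\Pr_u\bigl(\lambda\|Z\|>\lambda^2e^{2\lambda b}V+3p,\ \En_j\le p\bigr)\le4e^{-p}$.
\item If $\zeta_n^\circ$ is $\F_n^-$-measurable and $\|\zeta_n^\circ\|\le b$, then
\[
 \Pr_u\Bigl(V>2\sum_n\|\zeta_n^+-\zeta_n^\circ\|^2+8b^2s\Bigr)\le e^{-s}.
\]
\item Without any boundedness assumption,
\[
 \Pr_u\Bigl(\|Z\|>80\sqrt{pq},\ \sum_n(\|\zeta_n^+\|^2+\|\zeta_n^-\|^2)\le q,\ \En_j\le p\Bigr)\le5e^{-p}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write
\begin{equation}\label{E:LZ}
 Z=\sum_n(\zeta_n^+-\mu_n)-\sum_n(\zeta_n^--\mu_n).
\end{equation}
By \eqref{E:forward}, the terms of the first sum are martingale differences under $\Pr_u$. By \eqref{E:reflect} and \eqref{E:backward}, the terms of the second, taken in decreasing order of $n$, are martingale differences under $\widehat\Pr_{2^{j+a}}$. In both cases the conditional second moments add up to $V$. Apply \eqref{E:bennett} to the first sum with $s=p$ and to the second with $s=2p$. The second exceptional event belongs to $\F^+_{2^{j-1}}$. By Lemma~\ref{L:cost}(i), its intersection with $\{\En_j\le p\}$ has $\Pr_u$-probability at most $2e^{-p}$.

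(ii) Let $y_n=\|\zeta_n^+-\zeta_n^\circ\|^2/(4b^2)\in[0,1]$ and $\bar y_n=\EV_u[y_n\mid\F_n^-]$. By \eqref{E:forward}, $V\le4b^2\sum_n\bar y_n$. Since $e^{-y}\le1-y/2$ on $[0,1]$, the variable $\exp\sum_n(\bar y_n/2-y_n)$ has mean at most one. Now use Markov's inequality.

(iii) Let $b=\sqrt{q/p}$ and replace $\zeta_n^\pm$ by $\zeta_n^\pm\1_{\{\|\zeta_n^\pm\|\le b\}}$. On the event in question, this changes $Z$ by at most $q/b=\sqrt{pq}$. For the truncated variables, part (ii) with $\zeta_n^\circ=0$ and $s=p$ gives $V\le10q$. Part (i) with $\lambda=1/b$ then bounds the norm of the truncated sum by $(10e^2+3)\sqrt{pq}<79\sqrt{pq}$. The exceptional probabilities add up to $5e^{-p}$.
\end{proof}

\section{Increments across cubes}\label{S:cubes}

Let $\ell=2^j$ with $j\ge1$. A \emph{cube} is a translate of $\{0,\dots,\ell-1\}^d$. For a measurable $f:S^2\to\RR$ and a cube $B$, put
\[
 F(x,e)=f(X_x,X_{x+e}),\qquad
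 D_i(B)=\ell^{1-d}\sum_{x\in B}\bigl(F(x,e_i)-F(x,-e_i)\bigr),
\]
and let $\sigma_B^2=\ell^{-d}\sum_{x\in B}\sum_eF(x,e)^2$. The main case is $F(x,e)=\varphi_{x+e}-\varphi_x$, where $\varphi_x$ is a fixed function of $X_x$. Then, by telescoping,
\begin{equation}\label{E:telescope}
 \ell^{-d}\sum_{x\in B}(\varphi_{x+\ell e_i}-\varphi_x)=\frac1\ell\sum_{0<k<\ell,\ k\text{ odd}}D_i(B+ke_i).
\end{equation}
The first estimate uses $d$ directions in succession. Each removes the summation over one coordinate.

\begin{prop}\label{P:iterate}
There is $C=C(d)$ such that, for every $f$, every cube $B\subset W_j$, every $i$ and all $p,\sigma>0$,
\begin{equation}\label{E:iterate}
 \Pr_u\bigl(|D_i(B)|>C\sigma p^{d/2}\ell^{1-d/2},\ \sigma_B\le\sigma,\ \En_j\le p\bigr)\le Ce^{-p}.
\end{equation}
If $\nu$ is a probability measure and $f$ is bounded, then for every cube $B$,
\begin{equation}\label{E:L2}
 \nu\bigl(D_i(B)^2\bigr)\le C\ell^{2-d}\,\nu(\sigma_B^2).
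\end{equation}
\end{prop}

\begin{proof}
The set $\Ro\cup(-\Ro)$ is invariant under permutations of the coordinates, so the argument is the same for all $i$. Take $i=1$. For $0\le k\le d$, let $T_k(e)\in\RR^{\ell^k}$ be the array, indexed by $(x_1,\dots,x_k)$, of the sums of $F(x,e)$ over the remaining coordinates of $x\in B$. Use the convention $F(x,e_{d+1})=0$. Let $E_0=\{-e_1\}$ and $E_k=\{\pm e_1,\dots,\pm e_k\}$ for $k\ge1$, and put
\[
 Q_k=\sum_{e\in E_k}\|T_k(e)-T_k(e_{k+1})\|^2 .
\]
Then $Q_0=\ell^{2d-2}D_1(B)^2$ and $Q_d=\ell^d\sigma_B^2$.

Fix $1\le k\le d$ and $e\in E_{k-1}$, and let $r\in\Ro$ be parallel to $e-e_k$. If $x$ has level $n$, then $x+e$ and $x+e_k$ have levels $n+1$ and $n-1$ in some order, and $\theta_n$ exchanges them. If $k<d$, the site $x+e_{k+1}$ has level $n$. Consider the two arrays indexed by $(x_1,\dots,x_{k-1})$ that are obtained by summing
\[
 F(x,e)-F(x,e_{k+1})\qquad\text{and}\qquad F(x,e_k)-F(x,e_{k+1})
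\]
over those $x\in B$ that have the given first $k-1$ coordinates and level $n$. They form a pair $\zeta_n^\pm$ as in Lemma~\ref{L:LZ}, with $Z=\pm(T_{k-1}(e)-T_{k-1}(e_k))$. Given $x_1,\dots,x_{k-1}$, fixing the level is the same as fixing $x_k$. Hence
\[
 \sum_n(\|\zeta_n^+\|^2+\|\zeta_n^-\|^2)=\|T_k(e)-T_k(e_{k+1})\|^2+\|T_k(e_k)-T_k(e_{k+1})\|^2\le Q_k .
\]
Lemma~\ref{L:LZ}(iii), applied to each $e\in E_{k-1}$, yields
\[
 \Pr_u(Q_{k-1}>Cpq,\ Q_k\le q,\ \En_j\le p)\le Ce^{-p},\qquad q>0 .
\]
Starting from $q=\ell^d\sigma^2$ and using this for $k=d,\dots,1$ gives \eqref{E:iterate}.

If $\nu$ is a probability measure, both sums in \eqref{E:LZ} have orthogonal terms in $L^2(\nu)$, whatever the range of $n$. So $\nu(\|Z\|^2)\le4\sum_n\nu(\|\zeta_n^+\|^2)$. The same construction now gives $\nu(Q_{k-1})\le C\nu(Q_k)$, and \eqref{E:L2} follows.
\end{proof}

We will use such bounds in integrated form. Suppose that a variable $D$ and an event $H$ satisfy $\Pr_u(|D|>\delta p,\ \En_j\le p,\ H)\le Ce^{-cp}$ for all $p\ge1$. If $2^k\delta<|D|\le2^{k+1}\delta$ and $|D|>2\delta\En_j$, then $\En_j\le2^k$. Therefore
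\begin{equation}\label{E:integrate}
 \EV_u\bigl[(|D|-2\delta\En_j)_+;H\bigr]\le\delta+\sum_{k\ge0}2^{k+1}\delta\,Ce^{-c2^k}<\infty .
\end{equation}
By the Cauchy--Schwarz inequality, $|D_i(B)|\le\sqrt2\,\ell\sigma_B$. Also $\min(p^{d/2}\ell^{1-d/2},\ell)\le p$. Thus \eqref{E:iterate} and \eqref{E:integrate} provide constants $C_0$ and $C$, depending only on $d$, such that
\begin{equation}\label{E:rough}
 \EV_u\bigl[(|D_i(B)|-C_0\sigma\En_j)_+;\ \sigma_B\le\sigma\bigr]\le C\sigma,\qquad B\subset W_j .
\end{equation}
For bounded antisymmetric $f$, the coefficient of $\En_j$ can be made as small as we like.

\begin{prop}\label{P:key}
For every $\delta>0$ there is $C=C(\delta)$ with the following property. If $|f|\le1$ and $f(s,s')=-f(s',s)$ for all $s,s'\in S$, then for every $j\ge1$, every cube $B\subset W_j$ and every $i$,
\[
 \EV_u\bigl[(|D_i(B)|-2\delta\En_j)_+\bigr]\le C .
\]
\end{prop}

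\begin{proof}
We use only the directions $e_i$ and $e_i+e_k$ for one $k\ne i$, and we take $i=1$, $k=2$. The variable $D_1(B)$ is the average of the analogous quantities for the planar sections of $B$ on which $x_3,\dots,x_d$ are fixed. By convexity it suffices to treat one section, a square $I\times I'$. We drop $x_3,\dots,x_d$ from the notation. For a field $w$, denote its column means by
\[
 [w]_n=\frac1\ell\sum_{y\in I'}w(n,y).
\]
Put $g(x)=F(x,e_1)$. By antisymmetry, $F(x,-e_1)=-g(x-e_1)$, so the quantity to be bounded is
\[
 D=\sum_{n\in I}\bigl([g]_n+[g]_{n-1}\bigr).
\]
Say that a statement holds \emph{typically} if the $\Pr_u$-probability that it fails while $\En_j\le p$ is at most $Ce^{-cp}$, with $c$ and $C$ depending only on $\delta$. By \eqref{E:integrate}, we have to show that typically $|D|\le\delta p$. We may assume that $p$ is large. Since $|D|\le2\ell$, we may also assume that
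\begin{equation}\label{E:range}
 \ell\ge\delta p/2 .
\end{equation}

\emph{Reduction to differences of column means.}
Let $\lambda=4/\delta$ and choose $\eta>0$ with $170\,\eta^2\lambda^2e^{2\lambda}\le1$. It is enough to prove that typically
\begin{equation}\label{E:columns}
 \bigl\|([g]_n-[g]_{n-1})_{n\in I}\bigr\|\le9\eta\sqrt p .
\end{equation}
Indeed, apply Lemma~\ref{L:LZ} with $r=e_1$, $b=1$ and $\zeta_n^+=[g]_n$ for $n\in I$. Then $\zeta_n^-=-[g]_{n-1}$ and $Z=D$. Given \eqref{E:columns}, part (ii) with $\zeta_n^\circ=[g]_{n-1}$ and $s=\eta^2p$ shows that typically $V\le170\,\eta^2p$. By part (i), typically $\lambda|D|\le4p$, as required.

\emph{A predictor in the diagonal direction.}
From now on, levels refer to $r=e_1+e_2$, and $\G(x)$ stands for $\G_{r\cdot x}$. Choose $\gamma\in(0,1)$ such that
\begin{equation}\label{E:gamma}
 6\gamma\,\eta^{-2}\exp\bigl(2\eta^{-1}\sqrt{2/\delta}\,\bigr)\le1,
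\end{equation}
and define
\[
 \psi(x)=\nu\Bigl(\gamma\sum_{k\ge0}(1-\gamma)^kg(x+ke_2)\Bigm|\G(x)\Bigr).
\]
By translation invariance we can take $\psi(x)=\Psi((X_{x+z})_{r\cdot z=0})$ for a single function $\Psi$ with values in $[-1,1]$. Since $\theta_m(x+z)=\theta_mx+z$ when $r\cdot z=0$, we have $\psi(x)\circ\theta_m=\psi(\theta_mx)$. In particular,
\begin{equation}\label{E:mirror}
 \psi(x+e_2)\circ\theta_m=\psi(x-e_1)\qquad\text{if } r\cdot x=m .
\end{equation}
The series defining $\psi(x)$ is $\F^+_{r\cdot x}$-measurable. Condition~\ref{C:markov} and the tower property therefore give
\begin{equation}\label{E:resolvent}
 \psi(x)=\nu\bigl(\gamma g(x)+(1-\gamma)\psi(x+e_2)\mid\G(x)\bigr).
\end{equation}

\emph{The column means of $g$ and $\psi$ are close.}
Put
\[
 \xi(x)=\gamma\bigl(g(x)-\psi(x)\bigr)+(1-\gamma)\bigl(\psi(x+e_2)-\psi(x)\bigr).
\]
If $x$ has level $m\ge0$, then $\xi(x)$ is $\F^-_{m+1}$-measurable, $|\xi(x)|\le2$, and $\EV_u[\xi(x)\mid\F_m^-]=0$ by \eqref{E:forward} and \eqref{E:resolvent}. Each column has one site at each level. Grouping the sites by level thus writes the vector $([\xi]_n)_{n\in I}$ as a sum of at most $2\ell$ martingale differences of norm at most $2/\sqrt\ell$. By \eqref{E:azuma}, its norm is typically at most $\gamma\eta\sqrt p$. The second term of $\xi$ telescopes along columns, so
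\[
 \bigl|[\xi]_n-\gamma([g]_n-[\psi]_n)\bigr|\le2/\ell .
\]
As $p$ is large, it follows that typically
\begin{equation}\label{E:close}
 \bigl\|([g]_n-[\psi]_n)_{n\in I}\bigr\|\le\eta\sqrt p+2/\gamma\le2\eta\sqrt p .
\end{equation}
The same holds with $I-1$ in place of $I$.

\emph{The predictor has small conditional variances.}
Let $v(x)$ be the conditional variance of $\psi(x+e_2)$ given $\G(x)$. By \eqref{E:resolvent}, the conditional mean differs from $\psi(x)$ by at most $2\gamma$. Hence
\[
 v(x)\le\bigl\{\nu(\psi(x+e_2)^2\mid\G(x))-\psi(x+e_2)^2\bigr\}+\bigl\{\psi(x+e_2)^2-\psi(x)^2\bigr\}+4\gamma .
\]
Average over $x\in I\times I'$. The first term gives a sum of at most $2\ell$ martingale differences bounded by $1/\ell$. By \eqref{E:azuma}, this sum exceeds $\gamma$ with probability at most $2e^{-\gamma^2\ell/4}$. The second term telescopes and contributes at most $1/\ell$. In view of \eqref{E:range}, typically
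\begin{equation}\label{E:smallV}
 \ell^{-2}\sum_{x\in I\times I'}v(x)\le6\gamma .
\end{equation}

\emph{Reflection of the predictor.}
For each level $m$ that meets the square, define $\zeta_m^+\in\RR^I$ as follows. Its $n$th coordinate is $\psi(x+e_2)/\ell$ if the site $x=(n,m-n)$ lies in the square, and zero otherwise. By \eqref{E:mirror}, $\zeta_m^-$ has the same form with $\psi(x-e_1)$ in place of $\psi(x+e_2)$. Lemma~\ref{L:LZ} applies with $b=\ell^{-1/2}$. Here $V$ is the left-hand side of \eqref{E:smallV}, and the $n$th coordinate of $Z$ differs from $[\psi]_n-[\psi]_{n-1}$ by at most $2/\ell$.

This time take $\lambda=\sqrt p/\eta$. By \eqref{E:range}, $\lambda b\le\eta^{-1}\sqrt{2/\delta}$. So \eqref{E:gamma} and \eqref{E:smallV} show that typically $\lambda^2e^{2\lambda b}V\le p$. By Lemma~\ref{L:LZ}(i), typically $\|Z\|\le4\eta\sqrt p$, and then
\[
 \bigl\|([\psi]_n-[\psi]_{n-1})_{n\in I}\bigr\|\le4\eta\sqrt p+2\le5\eta\sqrt p .
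\]
Together with \eqref{E:close} for $I$ and $I-1$, this proves \eqref{E:columns}.
\end{proof}

\section{The tail field at large distances}\label{S:main}

We now add up the increments over all scales and compare the result with the total cost. Let $U_L$ be uniform on $\{-L,\dots,L\}^d$ and independent of the limit fields.

\begin{prop}\label{P:main}
If Conditions~\ref{C:iso}, \ref{C:markov} and~\ref{C:weak} hold, then
\[
 \lim_{K\to\infty}\sup_{L\ge2}\Pr\bigl(\log\Xi_{U_L}\le-Kt_d(L),\ \Xi\in\TT\bigr)=0 .
\]
\end{prop}

\begin{proof}
Thresholds are taken from the sequence in Condition~\ref{C:weak}. Put $\varphi_x=\log\min(R_x/u,1)$ under $\Pr_u$ and $\varphi_x=\log\Xi_x$ under $\Pr$. Thus $\varphi\le0$ and $\varphi_0=0$ a.s. Functionals of $\varphi$ have the same names in both cases, and $N_M(L)$ refers to the configuration $e^\varphi$.

\emph{A system of cubes.}
Fix $a$ such that $A=2^{a-1}\ge4d$. Let
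\[
 \mathcal Z=\{z\in\ZZ^d:z_1<A,\ z_i\ge z_{i+1}+2\text{ for }i<d,\ z_d\ge1\},\qquad z^*=(2d-1,\dots,3,1),
\]
and let $B_j(z)=2^jz+\{0,\dots,2^j-1\}^d$ for $z\in\mathcal Z$. On these cubes,
\begin{equation}\label{E:levels}
 2^j\le r\cdot x<2^{j+a},\qquad r\in\Ro .
\end{equation}
For $j\ge1$ they therefore lie in $W_j$, and so do all translates between two adjacent ones. Let $m_j(z)$ be the mean of $-\varphi$ over $B_j(z)$, and put
\[
 \Delta_j=\max_{z\in\mathcal Z}m_j(z),\qquad O_j=\sum_{i=1}^d\ \sum_{z,\,z+e_i\in\mathcal Z}|m_j(z+e_i)-m_j(z)| .
\]
Every $z\in\mathcal Z$ is joined to $z^*$ by unit steps within $\mathcal Z$: repeatedly decrease the last coordinate in which $z$ exceeds $z^*$. Moreover, $B_j(z^*)$ is the union of $2^d$ cubes $B_{j-1}(z)$ with $z\in\mathcal Z$. Hence
\begin{equation}\label{E:chain}
 \Delta_j\le m_j(z^*)+O_j\le\Delta_{j-1}+O_j,\qquad j\ge1 .
\end{equation}

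\emph{One scale.}
With $C_0$ as in \eqref{E:rough}, put
\[
 \eta=2^{-a-1},\qquad \eps=\frac{\eta}{(a+1)(\alpha+1)d^2},\qquad \sigma=\frac{\eps}{2dA^{3d/2}C_0}.
\]
Fix $M\ge1$. From now on, constants may depend on $d,\alpha,a$ and $M$. Let $H_J$ be the event that $\varphi_x$ is finite for $|x|\le2^{J+2a}+1$ and that $N_M(L)<\sigma^2$ for $1\le L\le2^{J+2a}$. This is an open condition on finitely many of the variables $e^{\varphi_x}$. Let $H^M=\bigcap_JH_J$. By Definition~\ref{D:tempered}, the events $H^M$ increase, as $M\to\infty$, to an event containing $\{\Xi\in\TT\}$.

Split $\varphi_{x+e}-\varphi_x$ into its projection on $[-M,M]$ and a remainder. Both parts are antisymmetric functions of $(X_x,X_{x+e})$. Let $B\subset[0,A2^j]^d$ be a cube of side $2^j$, where $j\le J+a$. On $H_J$ we have $\sigma_B\le A^{d/2}\sigma$ for the remainder, and thus $\sigma_B\le C$ for the full increments. We also have $\Delta_0\le C$ on $H_J$. From $|D_i(B)|\le\sqrt2\,2^j\sigma_B$, \eqref{E:telescope} and \eqref{E:chain}, we obtain the crude bound
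\begin{equation}\label{E:crude}
 \Delta_j\le C2^j\quad\text{on }H_J,\qquad j\le J+a .
\end{equation}
The sum $O_j$ has at most $dA^d$ terms. Express each of them by \eqref{E:telescope}. Apply \eqref{E:rough} to the remainder. Apply Proposition~\ref{P:key}, with $\delta=\eps/(4dA^dM)$, to the bounded part divided by $M$. This gives
\begin{equation}\label{E:onescale}
 \EV_u\bigl[(O_j-\eps\En_j)_+;H_J\bigr]\le C,\qquad 1\le j\le J .
\end{equation}

\emph{The total cost.}
Use $(t)_+=t+(-t)_+$ in the definition of $\En_j$. Since $\Lambda^r_n\ge0$, telescoping gives
\begin{equation}\label{E:total}
 \sum_{j=1}^J\En_j\le\sum_{r\in\Ro}\sum_{i=J}^{J+a}\Lambda^r_{2^i}+\sum_{r\in\Ro}\sum_{j=1}^J\bigl(\Lambda^r_{2^{j-1}}-\Lambda^r_{2^{j+a}}\bigr)_+ .
\end{equation}
By Lemma~\ref{L:cost}(ii), the last double sum has mean at most $d^2J$.

Let $r\in\Ro$ and $1\le n\le2^{J+a}$. If $k-1\le\Delta_{J+a}<k$, then some $x\in B_{J+a}(z^*)$ has $R_x>ue^{-k}$. This cube has fewer than $e^{d(J+a)}$ sites, all of level at least $n$ by \eqref{E:levels}. By \eqref{E:crude}, only finitely many integers $k$ are possible on $H_J$. For these, $\Fb(ue^{-k})/\Fb(u)\le2e^{\alpha k}$ once $u\ge u_0(J)$. For such $u$ and all $s\ge0$, Lemma~\ref{L:cost}(iii) gives
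\begin{equation}\label{E:anchor}
 \Pr_u\bigl(\Lambda_n^r>(\alpha+1)(\Delta_{J+a}+1)+d(J+a)+s,\ H_J\bigr)\le\sum_{k\ge1}2e^{-k-s}\le2e^{-s}.
\end{equation}
Combining this with \eqref{E:total} and the definition of $\eps$, we find
\begin{equation}\label{E:totalcost}
 \EV_u\Bigl[\Bigl(\eps\sum_{j=1}^J\En_j-\eta\Delta_{J+a}\Bigr)_+;H_J\Bigr]\le CJ .
\end{equation}

\emph{A logarithmic bound for all $d\ge2$.}
By \eqref{E:chain}, \eqref{E:onescale} and \eqref{E:totalcost},
\[
 \EV_u\bigl[(\Delta_J-\eta\Delta_{J+a})_+;H_J\bigr]\le CJ,\qquad J\ge1,\ u\ge u_0(J).
\]
The integrand, taken to be zero off $H_J$, is a nonnegative lower semicontinuous function of finitely many $e^{\varphi_x}$. The inequality therefore holds in the limit too. So the numbers $\beta_J=\EV[\Delta_J;H^M]$ satisfy $\beta_J\le CJ+\eta\beta_{J+a}$. By \eqref{E:crude}, $\eta^k\beta_{J+ka}\le C2^{J-k}\to0$ as $k\to\infty$. Iteration yields
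\begin{equation}\label{E:log}
 \EV[\Delta_J;H^M]\le C\sum_{k\ge0}\eta^k(J+ka)\le CJ .
\end{equation}

\emph{A uniform bound for $d\ge3$.}
We have $\En_j\le\sum_r\Lambda^r_{2^{j+a}}$. By \eqref{E:anchor} with $J=j$ and $s=j^3$, there is $C_1\ge1$ such that
\[
 \Pr_u(\En_j>C_1j^3,\ \Delta_{j+a}<j^3,\ H_j)\le Ce^{-j^3},\qquad u\ge u_0(j).
\]
At most $C2^j$ cubes enter $O_j$ through \eqref{E:telescope}. Apply \eqref{E:iterate} to the full increments on each of them, with $p=C_1j^3$. We get
\[
 \Pr_u\bigl(O_j>Cj^{3d/2}2^{j(1-d/2)},\ \Delta_{j+a}<j^3,\ H_j\bigr)\le C2^je^{-j^3}.
\]
The event is open, so the bound also holds under $\Pr$. By \eqref{E:log}, $\Pr(\Delta_{j+a}\ge j^3,\ H^M)\le Cj^{-2}$. The Borel--Cantelli lemma shows that $\sum_jO_j<\infty$ a.s.\ on $H^M$. By \eqref{E:chain},
\begin{equation}\label{E:bounded}
 \sup_j\Delta_j<\infty\quad\text{a.s.\ on }H^M .
\end{equation}

\emph{From cubes to sites.}
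Let $M\to\infty$ in \eqref{E:log} and \eqref{E:bounded}. It follows that, for each fixed $a$, the variables $\Delta_j/t_d(2^j)$, $j\ge1$, are tight on $\{\Xi\in\TT\}$.

For $L\ge A$, choose $j\ge1$ with $A2^{j-1}\le L<A2^j$. Suppose that the absolute values of the coordinates of $U_L$ are at least $2^j$ and differ pairwise by at least $2^{j+1}$. Then a signed permutation of the coordinates maps $U_L$ into $G=\bigcup_{z\in\mathcal Z}B_j(z)$. The complementary event has probability at most $C_d/A$, where $C_d$ depends only on $d$. The set $G$ has at most $(2L)^d$ sites, and the mean of $-\varphi\ge0$ over $G$ is at most $\Delta_j$. The law of $\Xi$ and the set $\TT$ are invariant under signed permutations. Markov's inequality, conditionally on $\Xi$, thus gives
\[
 \Pr\bigl(\log\Xi_{U_L}\le-Kt_d(L),\ \Xi\in\TT\bigr)\le\frac{C_d}A+2^dd!\,\EV\Bigl[\min\Bigl(1,\frac{\Delta_j}{Kt_d(L)}\Bigr);\ \Xi\in\TT\Bigr].
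\]
As $K\to\infty$, the last term tends to zero uniformly in $L\ge A$. For each of the finitely many $L<A$, the left-hand side tends to zero because tempered configurations are positive. Since $A$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\begin{thm}\label{T:main}
Let $d\ge2$ and let Conditions~\ref{C:iso}, \ref{C:markov} and~\ref{C:RV} hold. Then
\[
 \lim_{K\to\infty}\sup_{L\ge2}\Pr\bigl(|\log\Theta_{U_L}|>Kt_d(L),\ \Theta\in\TT\bigr)=0 .
\]
If $d\ge3$, then $\limsup_{|x|\to\infty}\Theta_x>0$ almost surely on $\{\Theta\in\TT\}$.
\end{thm}

\begin{proof}
Let $\Xi=\min(Y\Theta,1)$. Then $\log\Theta_x\ge\log\Xi_x-\log Y$, and $\Theta\in\TT$ implies $\Xi\in\TT$. So Proposition~\ref{P:main} controls the lower tail of $\log\Theta_{U_L}$, and \eqref{E:upper} controls the upper tail. On the event that $\Theta\in\TT$ and $\Theta_x\to0$, the variable $\log\Theta_{U_L}$ tends to $-\infty$ in probability. For $d\ge3$, this event must therefore be null.
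\end{proof}

\begin{rem}
The usual anticlustering condition for regularly varying fields implies that $\Theta_x\to0$ a.s.\ \cite{BP21}. In dimension $d\ge3$, it thus fails for every isotropic Markov field whose tail field is tempered with positive probability.
\end{rem}

\section{Tail dependence, ergodicity and moments}\label{S:cons}

In Theorem~\ref{T:main} the threshold tends to infinity before the distance does. We next draw conclusions about the field itself. If $\nu$ is a probability measure, let
\[
 \pi_v=\nu(R_0>v\mid\mathcal I),
\]
where $\mathcal I$ is the $\sigma$-field of translation-invariant events. By the ergodic theorem, $\pi_v$ is the proportion of sites in the whole lattice at which $R$ exceeds $v$.

\begin{lem}\label{L:cons}
Let Conditions~\ref{C:iso}, \ref{C:markov} and~\ref{C:weak} hold, and let $\Pr(\Xi\in\TT)>0$. Take limits along the sequence in Condition~\ref{C:weak} and write $v=ue^{-k}$.
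\begin{enumerate}[(i)]
\item There is $C$ such that for every $n\ge1$, some $k$ satisfies $\liminf\chi_v(2ne_1)\ge e^{-Ct_d(2n)}$.
\item If $d\ge3$ and $\nu$ is a probability measure, then some $k$ satisfies $\liminf\EV_v[\pi_v]>0$.
\end{enumerate}
The choice of $k$ depends on the sequence only through $\alpha$ and the law of $\Xi$.
\end{lem}

\begin{proof}
Let $3\beta=\Pr(\Xi\in\TT)$. By Proposition~\ref{P:main} there is $K>0$ such that
\begin{equation}\label{E:mass}
 \Pr(\Xi_{U_L}>e^{-k})\ge2\beta,\qquad k=\lceil Kt_d(L)\rceil,\quad L\ge2 .
\end{equation}
Since $\chi_v(x)\ge\Pr_u(R_x>v)\Fb(u)/\Fb(v)$, we also have
\begin{equation}\label{E:lowchi}
 \liminf\chi_v(x)\ge e^{-\alpha k}\Pr(\Xi_x>e^{-k}).
\end{equation}

(i) Take $L=\lceil2n/\beta\rceil$. The first coordinate of $U_L$ is less than $2n$ in absolute value with probability at most $\beta$. By \eqref{E:mass} and symmetry, some $x$ with $x_1\ge2n$ has $\Pr(\Xi_x>e^{-k})\ge\beta$. In view of \eqref{E:lowchi}, it remains to check that $\chi_v(x)\le\chi_v(2ne_1)$.

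Take $r=e_1$, define $h_n$ with the threshold $v$, and let $h'=\nu(R_x>v\mid\G_n)$. By Condition~\ref{C:markov} and \eqref{E:reflect},
\[
 \Fb(v)\chi_v(x)=\nu(h_nh'),\qquad \Fb(v)\chi_v(2ne_1)=\nu(h_n^2).
\]
By symmetry, $\nu(h'^2)=\nu(h_{x_1-n}^2)$. This is at most $\nu(h_n^2)$, because $h_{x_1-n}=\nu(h_n\mid\F^+_{x_1-n})$. The Cauchy--Schwarz inequality gives the claim.

(ii) Now $k=\lceil K\rceil$ does not depend on $L$. Let $I_j$ be the mean of $\1_{\{R_x>v\}}$ over $\{0,\dots,2^j-1\}^d$, and let $\|\cdot\|_2$ be the norm in $L^2(\nu)$. Then $I_{j+1}$ is the average of the means over $2^d$ cubes, each of which is reached from the first one by at most $d$ moves to an adjacent cube. By \eqref{E:telescope} and \eqref{E:L2}, applied to $\varphi_x=\1_{\{R_x>v\}}$,
\[
 \|I_{j+1}-I_j\|_2\le C2^{j(1-d/2)}\Fb(v)^{1/2}.
\]
By the mean ergodic theorem, $I_j\to\pi_v$ in $L^2(\nu)$. Summing over the scales, we obtain
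\begin{equation}\label{E:density}
 \EV_v[\pi_v]^{1/2}=\frac{\|\pi_v\|_2}{\Fb(v)^{1/2}}\ge\frac{\|I_j\|_2}{\Fb(v)^{1/2}}-C2^{j(1-d/2)} .
\end{equation}
The ratio $\|I_j\|_2^2/\Fb(v)$ is the mean of $\chi_v(x-y)$ over pairs of sites in the cube. It is therefore at least $2^{-d}\EV\chi_v(U_L)$ with $L=2^{j-1}$. For $j\ge2$, its lower limit is at least $2^{1-d}\beta e^{-\alpha k}$, by \eqref{E:mass} and \eqref{E:lowchi}. This bound does not depend on $j$, so it suffices to take $j$ large in \eqref{E:density}.
\end{proof}

\begin{thm}\label{T:chi}
Let Conditions~\ref{C:iso}, \ref{C:markov} and~\ref{C:RV} hold. Suppose that $\Pr(\Theta\in\TT)>0$, as is the case under \eqref{E:ratio}.
\begin{enumerate}[(i)]
\item If $d=2$, there is $C<\infty$ such that $\chi(2ne_1)\ge(2n)^{-C}$ for all $n\ge1$.
\item If $d\ge3$, then $\inf_n\chi(2ne_1)>0$. If in addition $\nu$ is a probability measure, then
\[
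 \liminf_{u\to\infty}\EV[\pi_u\mid R_0>u]>0,
\]
and $\nu$ is not ergodic.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{L:cons} applies along every sequence of thresholds, always with the same $\alpha$ and $\Xi$. If $\nu$ were ergodic, we would have $\pi_u=\Fb(u)\to0$.
\end{proof}

In case (ii), an extreme at one site is thus accompanied, with probability bounded away from zero, by extremes on a non-vanishing fraction of the whole lattice. The last theorem does not refer to a tail field.

\begin{thm}\label{T:moments}
Let $\nu$ be a probability measure satisfying Conditions~\ref{C:iso} and~\ref{C:markov} and the ratio bound \eqref{E:ratio}. Suppose that either
\begin{enumerate}[(i)]
\item $d\ge3$ and $\nu$ is ergodic, or
\item $d=2$ and the maximal correlation between $R_0$ and $R_{ne_1}$ decays faster than every power of $n$.
\end{enumerate}
Then $\EV[R_0^s]<\infty$ for all $s>0$.
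\end{thm}

\begin{proof}
Suppose that $\EV[R_0^s]=\infty$ and let $\alpha>s$. Then the sequence $e^{\alpha m}\Fb(e^m)$ is unbounded. Let $u=e^m$, where $m$ runs through its record times. For these thresholds, $\Fb(ue^{-k})\le e^{\alpha k}\Fb(u)$ whenever $k\le m$. Since $[0,1]^{\ZZ^d}$ is compact, Condition~\ref{C:weak} holds along a subsequence. By Lemma~\ref{L:ratio}, $\Xi\in\TT$ a.s.

In case (i), $\pi_v=\Fb(v)\to0$, which contradicts Lemma~\ref{L:cons}(ii). In case (ii), note that the indicators of $\{R_0>v\}$ and $\{R_{2ne_1}>v\}$ have correlation $(\chi_v(2ne_1)-\Fb(v))/(1-\Fb(v))$. By Lemma~\ref{L:cons}(i), the maximal correlation is at least $(2n)^{-C}$, again a contradiction.
\end{proof}

\section{Examples}\label{S:ex}

\begin{ex}
Let $d=1$ and let $\{X_t\}$ be the stationary random walk on the nonnegative integers that steps up with probability $q<1/2$ and otherwise steps down, or stays put at zero. Put $R_t=e^{X_t}$. The chain is reversible and ergodic, and ratios of neighbours are bounded by $e$. Its marginal law is geometric, so $\EV[R_0^s]=\infty$ for $s\ge\log((1-q)/q)$. Theorem~\ref{T:moments} shows that no ergodic isotropic Markov field in dimension three or higher can imitate this.
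\end{ex}

\begin{ex}\label{Ex:HR}
Let $W$ be a centred Gaussian field on $\ZZ^d$ with stationary increments and $W_0=0$, and let $\Gamma(x)=\EV[W_x^2]$. Let $\nu$ be the image of $\alpha y^{-\alpha-1}\,\mathrm dy\otimes\Pr$, $y>0$, under
\begin{equation}\label{E:HR}
 X_x=R_x=y\,\Theta_x,\qquad \Theta_x=\exp\bigl(W_x-\alpha\Gamma(x)/2\bigr).
\end{equation}
This H\"usler--Reiss measure is translation invariant \cite{KSH09}, and its spectral tail field is $\Theta$.

Take for $W$ the discrete Gaussian free field pinned at the origin. Conditions~\ref{C:iso} and~\ref{C:markov} follow from translation invariance of $\nu$ and from the symmetry and the Markov property of $W$ across hyperplanes through the origin. The function $\Gamma$ is proportional to the effective resistance. It has bounded increments, grows like $\log|x|$ for $d=2$, and is bounded for $d\ge3$. By the ergodic theorem, $\Theta$ is tempered. Thus the rates in Theorem~\ref{T:main} are attained. We have $\chi(x)=2\{1-\Phi(\alpha\sqrt{\Gamma(x)}/2)\}$, with $\Phi$ the standard normal distribution function. Varying $\alpha$ shows that the exponent in Theorem~\ref{T:chi}(i) can be arbitrarily large.

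To obtain a probability measure, take a Poisson process $\{(\tau_i,w^{i})\}$ with intensity $\mathrm{Leb}_{[0,1]}\otimes\nu$. Let the state at $x$ be the point measure $\sum_i\delta_{(\tau_i,w^i_x)}$, with size $\max_iw^i_x$. The labels $\tau_i$ identify the points across sites, so Condition~\ref{C:markov} carries over by the marking theorem. The sizes form the Brown--Resnick field with tail field $\Theta$. For $d=2$ the field is mixing, because $\chi(x)\to0$. The non-ergodicity in Theorem~\ref{T:chi} therefore does not extend to the plane.
\end{ex}

\begin{ex}
In \eqref{E:HR}, take $W_x=\sum_{i=1}^dW^{(i)}_{x_i}$, where the $W^{(i)}$ are independent two-sided standard Gaussian random walks. Then $\Theta$ is a product of $d$ independent back-and-forth tail chains in the sense of \cite{JS14}. It is tempered and decays exponentially. Condition~\ref{C:iso} holds, and so does Condition~\ref{C:markov} for $r=e_1,\dots,e_d$. The Markov property across the diagonals is thus indispensable.

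Now keep $R$ but enlarge the state to $X_x=(R_x,R_{x+e_1},\dots,R_{x+e_d})$. The Markov property across coordinate hyperplanes persists. It also holds across diagonal hyperplanes, since the states on any one of them determine the whole field. So translation invariance cannot replace isotropy in Condition~\ref{C:iso}.
\end{ex}

Some assumption on $\Theta$ is also needed, since an independent field has $\Theta_x=0$ for $x\ne0$. We do not know whether Theorem~\ref{T:main} remains true when temperedness is weakened to positivity alone.

\end{document}
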